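\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Tight Lower Bounds for Partitioning and Pointer Jumping\\ without Bank Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much time is lost by forbidding bank conflicts in the shared memory of a GPU. For $w$ processors, $w$ banks and $m$ items per bank, Afshani and Sitchinava gave evidence that partitioning is harder than permuting. We prove a separation. For every $m\ge2$, partitioning requires $\Omega(\log w)$ time, even with randomization and with unlimited processors, banks and word length. For constant $m$ this is tight, while permuting takes constant time. For $\log w\le m\le w$, and for algorithms that only compare labels, extract digits or hash values from them, or use them as addresses, partitioning takes $\Theta(m\log_m w)$ time and permuting takes $\Theta(m)$.

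Our unrestricted bounds also close two gaps from the 1990s for the EREW PRAM. Compacting two items in an array of size $n$ takes $\Theta(\log n)$ time, and following $k$ pointers among $n$ vertices takes $\Theta(\min\{k,\log n\})$ time. The earlier lower bounds for both problems stopped at $\Omega(\sqrt{\log n})$. In particular, a total Boolean function with CREW time $O(\log\log n)$ can have the largest possible EREW time, $\Theta(\log n)$.
\end{abstract}

\centerline{{\bf Keywords}: GPU, bank conflicts, lower bounds, EREW PRAM, compaction, pointer jumping.}

\section{Introduction}

The shared memory of a Graphics Processing Unit (GPU) is divided into $w$ \emph{banks}, which serve $w$ threads running in lockstep. Requests that reach the same bank together cause a \emph{bank conflict} and are served one after another. Algorithms that avoid conflicts entirely are known for prefix sums~\cite{dotsenko}, transposition~\cite{ckg}, permutations fixed in advance~\cite{nakano} and sorting~\cite{sw,as}. This paper asks what such algorithms cannot do.

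\paragraph{Model of Computation.}
We use Nakano's Discrete Memory Machine (DMM)~\cite{nakano} with unit latency, as in~\cite{as}. The input is a $w\times m$ matrix of $n=wm$ items, and row $i$ lies in bank $i$. There are $w$ synchronous processors. The \emph{Conflict Avoidance Condition} (CAC) says that, on every valid input, no bank is accessed twice in one step. A randomized algorithm must respect CAC for every outcome of its coins. Logarithms are binary unless a base is shown.

Two of our lower bounds hold for a stronger \emph{ideal machine}. It has any number of processors and banks, together called \emph{objects}. Initially only banks hold input. In a step, each processor chooses at most one bank as a function of its state, subject to CAC. The processor and the bank are then \emph{partners}, and each receives the name and the entire state of the other. The \emph{state} of an object consists of its initial contents and the message, possibly blank, received in each step so far. An output is any function of the final state of a designated bank.

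The ideal machine simulates the DMM step for step. With one cell per bank, it also simulates an exclusive-read exclusive-write (EREW) PRAM, at two steps per PRAM step.

\paragraph{Problems of interest.}
The first two problems are those of~\cite{as}. Items carry data, which we take to be their initial positions.

$\bullet$ \textit{Partition}: Each label in $[w]$ is carried by exactly $m$ items. Move the items with label $i$ to row $i$.

$\bullet$ \textit{Permutation}: Each label $(i,j)\in[w]\times[m]$ is carried by one item. Move that item to row $i$, column $j$.

$\bullet$ \textit{2-Compaction}: Exactly two of $n$ cells are nonempty. Move their contents to the first two cells.

$\bullet$ \textit{Pointer Jumping}: Each of $n$ vertices points to an arbitrary vertex. Find the vertex reached from a fixed root by following $k$ pointers.

\paragraph{Prior work.}
Afshani and Sitchinava~\cite{as} sort in $O(m\log n)$ time and partition in $O(m\log_m^3w)$ time for $w\ge m>2\sqrt{\log w}$. When $m$ is at least a suitable power of $\log w$, they permute in expected $O(m\log\log\log_m w)$ time. They suggest that partition and permutation have different complexities, but prove no lower bound.

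For 2-compaction on the EREW PRAM, Fich, Kowaluk, Kuty{\l}owski, Lory\'s and Ragde~\cite{fkklr} proved an $\Omega(\sqrt{\log n})$ bound, and MacKenzie~\cite{mac} extended it to randomized algorithms. Prefix sums give $O(\log n)$. This problem separates the EREW PRAM from the model in which conflicting requests are queued~\cite{gmr}.

Concurrent reads (CREW) were first separated from exclusive reads on very large input domains~\cite{snir,gnr}. For a Boolean function with CREW time $O(\log\log n)$, Fich and Wigderson~\cite{fw} proved an $\Omega(\sqrt{\log n})$ bound on EREW machines in which only a cell's owner may write to it. Nisan and Bar-Yossef~\cite{nb} obtained this separation for general EREW machines, by showing that pointer jumping needs $\Omega(k)$ time for $k\le c\sqrt{\log n}$. To our knowledge, neither their bound nor the one for 2-compaction has been improved.

\paragraph{Our Contributions.}
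We prove the following.

$\bullet$ \textit{Partition}: Every algorithm needs $\Omega(\log w)$ time when $m\ge2$ (Theorem~\ref{thm:part}). This separates partition from permutation whenever $2\le m=o(\sqrt{\log w})$. For $\log w\le m\le w$ we determine the complexity, $\Theta(m\log_m w)$, within a class that we call atomic algorithms (Theorem~\ref{thm:atomic}). Whether unrestricted algorithms need $\omega(m)$ time anywhere in this second range remains open.

$\bullet$ \textit{2-Compaction}: The EREW complexity is $\Theta(\log n)$, with or without randomization (Corollary~\ref{cor:comp}).

$\bullet$ \textit{Pointer Jumping}: The complexity on the ideal machine is $\Theta(\min\{k,\log n\})$, with or without randomization (Theorem~\ref{thm:ptr}). Up to a constant factor, nothing beats following the pointers one by one or gathering the whole input.

\section{A Lower Bound for Partitioning}

In this section $m\ge2$ and $w\ge4$. An input is a vector $x\in[w]^n$ in which every label occurs $m$ times.

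\paragraph{Intuition and Summary.}
We freeze a random input except at six positions, which hold two copies each of three labels. We then count the objects whose state depends on more than one of these positions. The expected count starts at $O(1/w)$ and must reach a constant. We show that, after a small correction, it grows by only a constant factor per step. A step delivers messages and appends them to states. CAC controls the first operation, and a second moment argument controls the other.

\paragraph{Frames.}
Make the following choices in order, each uniformly: an input $x$; a label $i$; an unordered pair $\{p,q\}$ of positions with label $i$; a position $a$ with $x_a\ne i$; a position $b$ with $x_b\notin\{i,x_a\}$; and one further position for each of the labels $x_a$ and $x_b$. The \emph{frame} $\Phi$ is the set of $6!/2^3=90$ inputs obtained from $x$ by rearranging the labels on the six chosen positions.

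The number of options at each stage does not depend on earlier choices, so all outcomes are equally likely. Each frame arises from exactly $90\cdot3\cdot4\cdot2=2160$ outcomes, one for each choice of $x,i,a,b$ within it. Since each of its three labels occurs twice, a frame has the following property.
\begin{quote}
$(\ast)$ Any assignment of the frame's labels, equal or not, to two of its positions extends to an input in the frame.
\end{quote}

A function $f$ of the input is \emph{simple} on $\Phi$ if its value on $\Phi$ is determined by the label at one of the six positions. If $f$ is simple and not constant on $\Phi$, this position is unique by $(\ast)$, and we call it the \emph{type} of $f$. Define
\[
\rho(f)=\Pr[f\text{ is not simple on }\Phi]+\frac1w\Pr[f\text{ is not constant on }\Phi].
\]
If $f$ determines $g$, then $\rho(g)\le\rho(f)$.

\begin{lemma}\label{lem:pair}
For any functions $f$ and $g$, the pair $(f,g)$ satisfies $\rho((f,g))\le2161\,(\rho(f)+\rho(g))$.
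\end{lemma}
\begin{proof}
The pair is nonconstant only if $f$ or $g$ is. It fails to be simple only if $f$ or $g$ does, or if both are simple and nonconstant with different types. Call this last event $D$. It suffices to prove $\Pr[D]\le2160(\rho(f)+\rho(g))$.

Write $x^{pc}$ for $x$ with the labels at positions $p$ and $c$ exchanged. Given $x,p,q$, call a position $c$ with $x_c\ne i$ \emph{pivotal} for $f$ if
\[
f(x^{pc})\ne f(x)\quad\text{and}\quad f(x^{qc})\ne f(x).
\]
If $a$ is pivotal for $f$, then $f$ is not constant on $\Phi$. If $f$ is also simple, its type lies in $\{p,a\}\cap\{q,a\}=\{a\}$. The same holds for $b$. Thus $f$ is not simple when both $a$ and $b$ are pivotal for it.

Let $E$ be the event that $a$ is pivotal for $f$ and $b$ is pivotal for $g$. Fix $x,i,p,q$. For $j\ne i$, let $\alpha_j$ and $\beta_j$ be the fractions of the positions with label $j$ that are pivotal for $f$ and for $g$, respectively. These numbers lie in $[0,1]$, so
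\[
2\sum_{j\ne k}\alpha_j\beta_k\le\Bigl(\sum_j\alpha_j\Bigr)^2+\Bigl(\sum_j\beta_j\Bigr)^2
\le\sum_{j\ne k}\alpha_j\alpha_k+\sum_j\alpha_j+\sum_{j\ne k}\beta_j\beta_k+\sum_j\beta_j .
\]
Divide by $(w-1)(w-2)$ and average over $x,i,p,q$. The left side becomes $2\Pr[E]$. The two terms in $\alpha$ on the right become
\[
\Pr[a\text{ and }b\text{ are pivotal for }f]+\frac{\Pr[a\text{ is pivotal for }f]}{w-2}\le2\rho(f),
\]
and likewise for $\beta$. Hence $\Pr[E]\le\rho(f)+\rho(g)$.

Now fix a frame on which $D$ holds. On it, $f=\varphi(x_c)$ and $g=\psi(x_d)$, where $c\ne d$ and $\varphi,\psi$ are nonconstant functions of three labels. Each of $\varphi,\psi$ separates at least two of the three pairs of labels. Choose a pair separated by $\varphi$ and a different pair separated by $\psi$. They share one label, so we may write them as $\{i,j\}$ and $\{i,k\}$. Take an input in the frame with $x_c=j$ and $x_d=k$, together with this $i$, $a=c$ and $b=d$. This outcome lies in $E$. Therefore $\Pr[E]\ge\Pr[D]/2160$.
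\end{proof}

\begin{lemma}\label{lem:move}
Let $(f_u)$ be a family of functions of the input, where each value of $f_u$ names at most one destination. Suppose that on no input two members name the same destination. Let $g_v=(u,f_u)$ if $f_u$ names $v$, and let $g_v$ be blank if no member does. Then $\sum_v\rho(g_v)\le90\sum_u\rho(f_u)$.
\end{lemma}
\begin{proof}
Fix a frame. Call $f_u$ a \emph{sender} of $v$ if it names $v$ on some input in the frame. Each $f_u$ is a sender of at most $90$ destinations, and on the frame $g_v$ is determined by the senders of $v$. In particular, $g_v$ is constant if all of them are.

Suppose all senders of $v$ are simple, and two of them have different types $c$ and $d$. The first names $v$ whenever $c$ has a certain label, and the second whenever $d$ has a certain label. By $(\ast)$ both name $v$ on some input, a contradiction. So the nonconstant senders have a common type, and $g_v$ is simple.

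Thus each nonconstant $g_v$ has a nonconstant sender, and each nonsimple $g_v$ has a nonsimple sender. Count these and average over frames.
\end{proof}

\begin{theorem}\label{thm:part}
Let $m\ge2$. Suppose a randomized algorithm for the ideal machine runs for $T$ steps. Suppose that, for a uniform input $x$ and a uniform label $i$, bank $i$ outputs the set of positions with label $i$ with probability at least $1/2$. Then $T=\Omega(\log w)$. In particular, partition in the DMM requires $\Omega(m+\log w)$ expected time.
\end{theorem}
\begin{proof}
Fix the coins so that the success probability is still at least $1/2$. Let $P_t$ and $B_t$ be the sums of $\rho$ over the states at time $t$ of all processors and of all banks, respectively.

Initially $P_0=0$. A bank is nonconstant only if it holds one of the six positions, and nonsimple only if it holds two. By symmetry, the six positions form a uniform subset of $[n]$. Hence
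\[
B_0\le\binom62\frac{m-1}{n-1}+\frac6w\le\frac{21}w .
\]

In step $t$, the old state of a processor names the bank it accesses. CAC lets us apply Lemma~\ref{lem:move} to the messages received by banks, and Lemma~\ref{lem:pair} then gives
\[
B_t\le2161(B_{t-1}+90P_{t-1}).
\]
The new state of a bank names its partner, if any, and determines the message that partner receives. Different banks have different partners. The same two lemmas give
\[
P_t\le2161(P_{t-1}+90B_t).
\]
Thus $P_T+B_T\le21c^T/w$ for an absolute constant $c$.

Given $\Phi$ and $i$, the input is uniform in $\Phi$, so the correct output of bank $i$ takes $\binom62=15$ equally likely values. A simple state takes at most three values, and is therefore correct with probability at most $1/5$. So the final state of bank $i$ is nonsimple with probability at least $3/10$. This gives $B_T\ge3/10$ and $c^T\ge w/70$.

For expected time, stop the algorithm after twice that time and use Markov's inequality. The term $\Omega(m)$ holds in the DMM because all $n$ items may have to move.
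\end{proof}

\begin{corollary}
For every constant $m\ge2$, partition takes $\Theta(\log w)$ time in the DMM, while permutation takes $O(1)$. Permutation is asymptotically faster whenever $2\le m=o(\sqrt{\log w})$.
\end{corollary}
\begin{proof}
Sorting solves partition in $O(m\log n)$ time~\cite{as}. To permute in $O(m^2)$ time, go through all pairs $(j',j)\in[m]^2$. For each pair, every processor delivers the item in column $j'$ of its row if that item is destined for column $j$ of the output. These items go to distinct rows.
\end{proof}

The cost comes from CAC itself. For $m=2$, let each item with label $i$ be written to the first output cell of row $i$. Then read that cell back and put the overwritten item in the second cell. This causes only two-way conflicts, so it takes $O(1)$ time when conflicting requests are served in sequence.

\begin{corollary}\label{cor:comp}
On an EREW PRAM, 2-compaction takes $\Theta(\log n)$ time. The lower bound holds with any number of processors and with success probability $1/2$.
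\end{corollary}
\begin{proof}
Take a partition instance with $m=2$ and $w=\lfloor n/2\rfloor$, and one empty array of length $n$ for each label. For every position $a$, write $a$ into cell $a$ of array $x_a$. Compact all arrays in parallel, using disjoint processors and memory, and copy the result for array $i$ to bank $i$. This respects CAC and adds $O(1)$ steps, so Theorem~\ref{thm:part} applies. Prefix sums give the upper bound.
\end{proof}

\section{Partitioning Wider Matrices}

In this section $\log w\le m\le w$ and $w$ is large. We call a DMM algorithm \emph{atomic} if it uses $m^{O(1)}$ cells per bank and handles items as follows. Items may be moved and copied, and any computation on other, \emph{ordinary}, data is allowed. In one step, a processor may use the labels of items it holds in at most one of three ways:
\begin{enumerate}
\item Compare two labels.
\item Evaluate a function of one label that has $m^{O(1)}$ values, such as a digit or a hash value.
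\item Access a cell whose address is any function of one label.
\end{enumerate}
The functions may depend on the processor's ordinary data. These operations support comparison sorting, radix sorting, and the hashing and direct delivery used in~\cite{as}. They exclude extracting long pieces of labels and packing them into words, as the EREW sorting algorithms of~\cite{ah,hs} do.

The difficulty lies in the third operation. An address can reveal a whole label, and permutation algorithms rely on this. We show that CAC prevents a partition algorithm from doing so often. First we need a way to account for comparisons.

\begin{lemma}\label{lem:cmp}
For finite sets $X,Y$ of integers, $X\times Y$ can be partitioned into products $X'\times Y'$, each with a fixed comparison outcome, such that $\sum(|X'||Y'|)^{2/3}\le35(|X||Y|)^{2/3}$.
\end{lemma}
\begin{proof}
Use induction on $|X|$, and let $V=|X||Y|>0$. Split both sets into the elements below, equal to and above a median of $X$. Seven of the nine products have a fixed outcome. The other two have total size at most $V/2$, and we apply induction to them. By concavity the sum is at most $7V^{2/3}+35\cdot2(V/4)^{2/3}\le35V^{2/3}$.
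\end{proof}

The matching algorithm is parallel radix sort, as in~\cite{krs}. Appendix~\ref{app:sort} shows how to perform one pass without conflicts.

\begin{lemma}\label{lem:sort}
A deterministic atomic algorithm can stably sort the matrix in row-major order, by keys in $[\lfloor\sqrt m\rfloor]$, in $O(m)$ time.
\end{lemma}

\begin{theorem}\label{thm:atomic}
Let $\log w\le m\le w$. For atomic algorithms, deterministic or randomized, partition takes $\Theta(m\log_m w)$ time and permutation takes $\Theta(m)$ time.
\end{theorem}
\begin{proof}
Partition is solved by $O(\log_m w)$ passes of Lemma~\ref{lem:sort}. For permutation, sort by destination column in $O(1)$ passes. Then convert from row-major to column-major layout, which takes $O(m)$ conflict-free steps~\cite{ckg}. Column $j$ now holds exactly the items destined for column $j$. They go to distinct rows, so each column is delivered in $O(1)$ steps.

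It remains to prove the lower bound for partition. As before, we may assume that the algorithm is deterministic, runs for $T$ steps, and is correct on at least half of the valid inputs.

\paragraph{Boxes.}
A \emph{box} is a product $R=X_1\times\dots\times X_n\subseteq[w]^n$. We maintain disjoint boxes that cover the valid inputs, discarding any box that contains none. All valid inputs in one box will have the same execution so far: the same ordinary data, and the same items in the same places.

Let $\kappa(R)$ be the number of connected components of the hypergraph with vertices $[w]$ and edges $X_1,\dots,X_n$. Shrinking a box cannot decrease $\kappa$. The \emph{weight} of $R$ is
\[
|R|^{2/3}\,n^{\,w-\kappa(R)}\ge1 .
\]
We start with one box, of weight at most $w^{2n/3}n^w$. At the end, correctly solved inputs lie in different boxes, since the output determines the labels. The final total weight is therefore at least $\frac12\,n!/(m!)^w\ge\frac12(w/e)^n$.

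\paragraph{Making boxes loose.}
For $S\subseteq[w]$, let $d(S)=m|S|-|\{a:X_a\subseteq S\}|$. By Hall's theorem, a box contains a valid input if and only if $d(S)\ge0$ for all $S$. Call $S$ \emph{crossed} if some $X_a$ meets both $S$ and its complement. Call the box \emph{loose} if $d(S)\ge2$ for every crossed $S$.

Shrinking one set $X_a$ to a single label lowers $d(S)$ by at most one, and only for crossed $S$. So in a loose box, for any $a\ne b$, $i\in X_a$ and $i'\in X_b$, some valid input has $x_a=i$ and $x_b=i'$.

If a box is not loose, take a crossed $S$ with $d(S)\le1$. In each of its valid inputs, exactly $d(S)$ items with $X_a\not\subseteq S$ have a label in $S$. Split the box according to which item, if any, this is, intersecting every $X_a$ with $S$ or its complement accordingly. We get at most $n$ boxes, each with larger $\kappa$, so the total weight does not increase. Since $\kappa\le w$, repeating this makes all boxes loose. We do so before every step.

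\paragraph{One step.}
Fix a loose box. Suppose $k_a$ processors compute an address from the label of item $a$. Let $A_a$ be the set of banks they may access as $x_a$ ranges over $X_a$. Looseness and CAC imply that the sets $A_a$ are disjoint. Hence $\sum_a|A_a|\le w$, and also $\sum_ak_a\le w$.

For $k_a\ge1$, the number of possible tuples of banks accessed by these $k_a$ processors is at most
\[
\min\{w,|A_a|^{k_a}\}\le2^{|A_a|}(\log w)^{k_a}.
\]
To check the inequality, use the first term when $|A_a|\ge\log w$ and the second otherwise. Splitting each $X_a$ according to its tuple gives at most $(2\log w)^w$ boxes.

Next split according to the addresses within banks and the results of operations of the second kind. This multiplies the number of boxes by $m^{O(w)}$. Finally, apply Lemma~\ref{lem:cmp} to each comparison between different items, which multiplies the weight by at most $35^w$. The step is now determined on every box, and the total weight has grown by a factor $m^{O(w)}$.

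After $T$ steps we have $m^{O(wT)}w^{2n/3}n^w\ge\frac12(w/e)^n$. Since $n\le w^2$ and $m\ge\log w$, taking logarithms gives $wT\log m=\Omega(n\log w)$.
\end{proof}

\section{A Lower Bound for Pointer Jumping}

We return to the ideal machine, with no restriction on algorithms. Every assignment of pointers to the $n$ vertices is a valid input. Each pointer is stored in at most $\ell=\lceil\log n\rceil$ banks, and no bank holds parts of two pointers. This allows one pointer per cell or one bit per cell. The output bank initially holds no input.

\paragraph{Intuition and Summary.}
We compare the true execution with a reference execution in which the root points to itself. They differ in few objects, so the true execution can be recovered by a few queries to the reference execution in each round. To advance by two pointers in one round, a query should find an object that depends on both. Such pairs are rare: otherwise we could point many vertices at one target, whose pointer would then influence too many objects.

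\paragraph{Dependence on consecutive pointers.}
Fix a deterministic algorithm with $T$ steps and a time $t\le T$. An object \emph{distinguishes} two inputs if its states at time $t$ on them differ. A vertex is \emph{sensitive} for an object at input $z$ if the object distinguishes $z$ from some input that differs only in that vertex's pointer. The next lemma is standard; see~\cite{bkk} for (a) and Cook, Dwork and Reischuk~\cite{cdr} for (b). Appendix~\ref{app:local} proves it for our machine.

\begin{lemma}\label{lem:local}
(a) At most $\ell3^t$ objects distinguish two inputs that differ in one pointer. (b) At any input, at most $4^t$ vertices are sensitive for any one object.
\end{lemma}

Put $\sigma=4^T$, $L=\ell3^T+1$ and $M=3\sigma L^2$.

\begin{lemma}\label{lem:two}
Fix an input $z$ and vertices $b,y$. For a set $S$ of vertices with $b\notin S$, let $z_S$ be $z$ with all of $S$ redirected to $b$. Let $z'_S$ be $z_S$ with $b$ redirected to $y$. Let $G$ be the set of vertices $a\ne b$ for which some object distinguishes $z_{\{a\}}$ from both $z$ and $z'_{\{a\}}$. Then $|G|\le M$.
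\end{lemma}
\begin{proof}
Choose such an object $o_a$ for each $a\in G$. Draw $a_1,\dots,a_L$ independently and uniformly from $G$, and let $S$ be the set drawn. Every $a$ with $o_a=o$ is sensitive for $o$ at $z$. So any two of the draws have the same object with probability at most $\sigma/|G|$.

Fix an index $i$. Pass from $z_{\{a_i\}}$ to $z_S$ by redirecting the other drawn vertices one at a time. Each is uniform in $G$ given $a_i$ and the earlier ones. By Lemma~\ref{lem:local}(b), each changes the state of $o_{a_i}$ with probability at most $\sigma/|G|$. The same holds when passing from $z'_{\{a_i\}}$ to $z'_S$.

There are fewer than $3L^2$ of these bad events. If $|G|>M$, some draw avoids them all. Then $L$ different objects distinguish $z_S$ from $z'_S$, contradicting Lemma~\ref{lem:local}(a).
\end{proof}

\paragraph{The random input.}
Let $h=\min\{k-1,\lfloor\frac18\log n\rfloor\}$ and suppose $T<h$. Among the vertices other than the root, take $h+1$ disjoint intervals of the same even size $N=\Omega(n/\log n)$, called \emph{layers}. The root points to a uniform vertex $r$ of layer $1$. For $j\le h$, each vertex of layer $j$ points to an independent uniform vertex of layer $j+1$; write $g$ for these pointers. All other vertices point to themselves. With $v_1=r$ and $v_{j+1}=g(v_j)$, the answer is $v_{h+1}$.

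The \emph{true execution} runs on this input. The \emph{reference execution} on $g$ runs on the same input, except that the root points to itself.

\begin{lemma}\label{lem:query}
The output of the true execution can be computed from $r$ in $T$ rounds of queries. In round $t$, a set $Q_t$ of at most $(\ell+1)3^t$ objects is chosen from $r$ and the earlier answers, and their reference states at time $t$ are returned.
\end{lemma}
\begin{proof}
We maintain a set $W_t$ of objects whose true states at time $t$ are known, such that every other object has the same state in both executions. Let $W_0$ consist of the output bank and the banks holding the root's pointer.

Let $Q_t$ consist of $W_{t-1}$ and the banks that its processors access in step $t$ of the true execution. Let $W_t$ consist of $Q_t$ and the reference partners in step $t$ of the members of $W_{t-1}$. Then $|W_t|\le3|W_{t-1}|$. The answers reveal these partners and the reference states at time $t-1$ of all of $W_t$. Hence we know the true states at time $t-1$ of all of $W_t$.

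We claim that $W_t$ contains the true partners of its members. For processors in $W_{t-1}$ this holds by definition. Any other processor in $W_t$ accesses the same bank of $W_{t-1}$ in both executions. Now let a bank $v\in W_t$ have a true partner $u\notin W_{t-1}$. Then $u$ accesses $v$ in both executions, so by CAC no processor of $W_{t-1}$ accesses $v$ in either. Thus $v\in W_{t-1}$, and $u\in W_t$ as its reference partner.

We can therefore compute the true states of $W_t$ at time $t$. An object outside $W_t$ has no partner in $W_{t-1}$ in either execution, so it receives the same message in both.
\end{proof}

\paragraph{Progress along the path.}
Let $\tau_t(g)$ consist of $r$ and the answers in the first $t$ rounds. Let $g^{(j)}$ be $g$ with the pointer of $v_j$ replaced by an independent uniform vertex $y_j$ of layer $j+1$. Exchanging $g(v_j)$ with $y_j$ preserves the joint distribution, because $v_j$ depends only on $r$ and earlier layers. Define
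\[
\varepsilon(t,j)=\Pr[\tau_t(g)\ne\tau_t(g^{(j)})],\qquad
\eta=\frac{(\ell+1)12^T}{N}+2\sqrt{\frac{Mh}{N}} .
\]

\begin{lemma}\label{lem:rec}
For $1\le t\le T$ and $2\le j\le h$, we have $\varepsilon(t,j)\le\varepsilon(t-1,j-1)+\varepsilon(t-1,j)+\eta$.
\end{lemma}
\begin{proof}
Put $a=v_{j-1}$, $b=v_j$, $g^a=g^{(j-1)}$ and $g^b=g^{(j)}$. Let $g^{ab}$ have both replacements, at $a$ and at $b$. By the exchange above, $r,g^a,b,y_j$ are independent and uniform. All states in this proof are reference states at time $t$.

Except with probability $\varepsilon(t-1,j-1)+\varepsilon(t-1,j)$, the transcripts $\tau_{t-1}$ of $g,g^a,g^b$ agree, and so do their sets $Q_t$. If in this case $\tau_t(g)\ne\tau_t(g^b)$, some $o\in Q_t$ distinguishes $g$ from $g^b$. It must then distinguish two consecutive members of the sequence $g,g^a,g^{ab},g^b$. Hence one of three events occurs.

\emph{(i) The vertex $b$ is sensitive at $g^a$ for an object queried in round $t$ on $g^a$.} Given $r$ and $g^a$, at most $(\ell+1)3^T\sigma$ vertices have this property, and $b$ is uniform in its layer. The probability is at most $(\ell+1)12^T/N$.

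\emph{(ii) Some object distinguishes $g$ from both $g^a$ and $g^b$.} Apply Lemma~\ref{lem:two} with $z$ the reference input for $g^a$, and with $b$ and $y=y_j$. The event says that $a\in G$, where $G$ is determined by $g^a,b,y_j$. Given these, $r$ is uniform, and $a$ is the vertex of layer $j-1$ reached from $r$ under $g^a$. Let $\pi$ be this conditional distribution of $a$.

The expectation of $\sum_v\pi(v)^2$ is the probability that paths from two independent starts have met by layer $j-1$. They first meet in any given layer with probability at most $1/N$, so this expectation is at most $h/N$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\Pr[a\in G]\le\mathbb E\sqrt{M\textstyle\sum_v\pi(v)^2}\le\sqrt{Mh/N}.
\]

\emph{(iii) Some object distinguishes $g^b$ from both $g^{ab}$ and $g$.} Exchanging $g(b)$ with $y_j$ turns this event into (ii), so it has the same probability.
\end{proof}

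\begin{theorem}\label{thm:ptr}
For large $n$, any randomized algorithm for the ideal machine that finds the last bit of the vertex reached after $k$ pointers, with probability at least $2/3$ on every input, takes at least $\min\{k-1,\lfloor\frac18\log n\rfloor\}$ steps. With one pointer per bank, pointer jumping therefore takes $\Theta(\min\{k,\log n\})$ time.
\end{theorem}
\begin{proof}
Suppose $T<h$, and fix the coins so that the algorithm succeeds on the random input with probability at least $2/3$. Since $\varepsilon(0,j)=0$, Lemma~\ref{lem:rec} gives $\varepsilon(t,j)\le(2^t-1)\eta$ for $t<j\le h$, by induction on $t\le T$. Now $M=O(\ell^2\,36^T)$ and $T\le\frac18\log n$, so
\[
\varepsilon(T,h)\le(\log n)^{O(1)}\Bigl(\frac{24^T}{n}+\frac{12^T}{\sqrt n}\Bigr)=o(1),
\]
using $24^{1/8}<2$ and $12^{1/8}<\sqrt2$.

By Lemma~\ref{lem:query}, the outputs on $(r,g)$ and $(r,g^{(h)})$ agree with probability $1-o(1)$. The second output is independent of $v_{h+1}=g(v_h)$, whose last bit is uniform. So the success probability is at most $1/2+o(1)$, a contradiction.

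For the upper bound, either follow the pointers or gather the input along a binary tree.
\end{proof}

\begin{corollary}
For infinitely many $s$, there is a function $\{0,1\}^s\to\{0,1\}$ that a CREW PRAM computes in $O(\log\log s)$ time, but that requires $\Omega(\log s)$ time on every bounded-error randomized EREW PRAM.
\end{corollary}
\begin{proof}
Take the function of Theorem~\ref{thm:ptr} with $n$ a power of two, $k=\log n$ and $s=n\log n$. Every bit string is a valid input. A CREW PRAM assembles each pointer from its bits in $O(\log\log n)$ steps, and finishes with $O(\log k)$ rounds of pointer doubling.
\end{proof}

No larger lower bound of this generality is possible, since the ideal machine computes every function of $s$ bits in $O(\log s)$ steps.

\appendix

\section{Proof of Lemma~\ref{lem:sort}}\label{app:sort}

Let $d=\lfloor\sqrt m\rfloor$. Each processor counts the occurrences of each key in its row. We compute the $d$ prefix sums of these counts over the rows, and broadcast the $d$ totals, by pipelining on a binary tree. Each processor simulates one leaf and at most one internal node. The communication graph then has constant degree, so a fixed edge coloring schedules it under CAC. This takes $O(d+\log w)=O(m)$ time, after which each processor computes the final positions of its items.

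Divide the rows into consecutive groups of between $d$ and $2d$ rows, and consider a group of $e$ rows. Its items with a given key have consecutive final positions. A \emph{bundle} is a nonempty set consisting of all its items with a given key and a given final row. A key with $s$ items in the group yields at most $s/m+2$ bundles, so there are at most $e+2d\le3e$ bundles. The processors of the group exchange their counts and offsets in $O(ed)=O(m)$ time, using $e$ cyclic shifts. They all number the bundles in the same way and assign at most three to each processor, their \emph{owner}.

Items reach their owners in two phases, as in~\cite{bhj}. First, each processor orders its items by owner, using counting sort, and deals them cyclically to the $e$ processors. Each pair of processors transfers at most $\lceil m/e\rceil$ items. An owner is due at most $3m$ items, so each processor now holds at most $3m/e+e$ items for it. Second, these items are forwarded to their owners. Each phase has $e$ rounds of fixed length, and in round $j$ processor $u$ writes to a reserved buffer in row $u+j \pmod e$ of the group. This respects CAC and takes $O(m+e^2)=O(m)$ time.

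Finally, each owner arranges each of its bundles by final column. A bundle has at most one item per column. We make three passes of $m$ rounds, one pass per bundle, and in round $j$ each owner delivers the item for column $j$. Items delivered together have distinct final positions in the same column, so they go to distinct banks.

The algorithm uses $O(m)$ cells per bank and examines labels only to extract keys, so it is atomic. \qed

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

For (a), at most $\ell$ objects differ initially. If an object first differs after step $t$, then in one of the two executions its partner in that step already differed. Each object has at most one partner in each execution, so the number of differing objects at most triples.

For (b), the claim holds at time $0$. Let $s=4^{t-1}$ bound the number of sensitive vertices at time $t-1$, and fix an input $z$ and an object $o$. Suppose $o$ is a processor, or a bank accessed in step $t$ on $z$. Its new state can change only if its old state or that of its partner on $z$ changes. So it has at most $2s$ sensitive vertices.

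Otherwise $o$ is a bank not accessed in step $t$ on $z$. At most $s$ vertices are sensitive for its old state. Let $A$ be the set of its other sensitive vertices. For each $a\in A$, fix an input $z^a$, differing from $z$ only at $a$, on which some processor $u_a$ accesses $o$. We count ordered pairs of distinct $a,b\in A$, with sensitivity now referring to time $t-1$.

If $u_a=u_b$, both $a$ and $b$ are sensitive for $u_a$ at $z$. There are at most $|A|(s-1)$ such pairs. If $u_a\ne u_b$, CAC forbids both processors from accessing $o$ on the input with both changes. So $b$ is sensitive for $u_a$ at $z^a$, or $a$ is sensitive for $u_b$ at $z^b$. There are at most $2|A|s$ such pairs.

Thus $|A|(|A|-1)\le|A|(3s-1)$, which gives $|A|\le3s$. In total $o$ has at most $4s=4^t$ sensitive vertices. \qed

\end{document}
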